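\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}

\title{High Order Random Walks:\\ A Short Proof of the Decomposition Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman and Oppenheim showed that a $k$-cochain on a local spectral expander splits into levels $0 \le j \le k$, and that the upper random walk contracts level $j$ by a factor of about $\frac{k+1-j}{k+2}$. They gave two Decomposition Theorems with separate proofs, one for one-sided and one for two-sided expansion.

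We derive both theorems from a single short induction. Apart from the usual localization to links, it uses one fact of linear algebra: if $T^*T$ is bounded by a positive combination of the projections on nested subspaces, then $TT^*$ is bounded by the same combination of the projections on their images.

The shorter proof also gives more. In the one-sided case, the levels become orthogonal projections on explicit subspaces. In the two-sided case, the walk is within $\frac{k+1}{2}\lambda$, in operator norm, of an operator that is scalar on each level, whereas the original error grows faster than $k!\,\lambda$.
\end{abstract}

\section{Introduction}

This paper concerns the random walk $M_k^+$ that moves between the $k$-faces of a simplicial complex by way of its $(k+1)$-faces. The second eigenvalue of this walk describes only the cochains that it contracts least. The Decomposition Theorems of Kaufman and Oppenheim \cite{KO} describe all the others too: the less a cochain is explained by low-dimensional faces, the more it is contracted.

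Our aim is a simpler proof of these theorems. The argument consists of Proposition~\ref{prop:local}, Lemma~\ref{lem:nested} and Theorem~\ref{thm:main}, whose proofs together take less than a page and rely on nothing beyond the spectral theorem. The statements of \cite{KO} are then read off from the result.

\subsection{On local spectral expanders and the levels of a cochain}

Let $X$ be a finite, pure, weighted $n$-dimensional simplicial complex, and let $X(k)$ be its set of faces with $k+1$ vertices. A \emph{$k$-cochain} is a real function on $X(k)$, and $C_0^k$ is the space of $k$-cochains orthogonal to the constants. For $0 \le k \le n-1$, the link of each $\tau \in X(k-1)$ carries a random walk on its vertices. We write $\mu_k$ for the maximum, over these $\tau$, of its second largest eigenvalue, and $\nu_k$ for the minimum of its smallest eigenvalue. (Details are in Sections~\ref{sec:weighted} and~\ref{sec:links}.)

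\begin{definition}[Local spectral expander]
Let $\lambda \ge 0$. The complex $X$ is a \emph{one-sided $\lambda$-local spectral expander} if $\mu_k \le \lambda$ for all $k$. It is a \emph{two-sided} one if also $\nu_k \ge -\lambda$ for all $k$.
\end{definition}

For $0 \le j \le k \le n$, let $V_k^j$ be the space of $k$-cochains of the form
$$\sigma \longmapsto \sum_{\tau \in X(j),\ \tau \subseteq \sigma} \psi(\tau), \qquad \psi \in C_0^j,$$
and let $V_k^{-1} = 0$. These spaces increase with $j$, up to $V_k^k = C_0^k$. The \emph{levels}
$$U_k^j = V_k^j \cap (V_k^{j-1})^\perp, \qquad 0 \le j \le k,$$
therefore form an orthogonal decomposition of $C_0^k$. They are the spaces used in the two-sided theorem of \cite{KO}. We write $P_V$ for the orthogonal projection on $V$, and $A \preceq B$ when $B-A$ is positive semidefinite.

\subsection{On the known proofs}

High order walks were introduced by Kaufman and Mass \cite{KM}. Dinur and Kaufman \cite{DK} obtained an essentially optimal bound on their second eigenvalue under two-sided expansion. In \cite{KO} such a bound is derived under one-sided expansion, as a consequence of the first Decomposition Theorem. That theorem attaches to $\phi \in C_0^k$ cochains $\phi^j \in C_0^j$ with
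\begin{equation}\label{eq:KO}
\norm{\phi}^2 = \sum_{j=0}^k \norm{\phi^j}^2, \qquad
\ip{M_k^+\phi}{\phi} \le \sum_{j=0}^k \Big( \frac{k+1-j}{k+2} + f(k,j)\lambda \Big) \norm{\phi^j}^2,
\end{equation}
where
$$f(k,j) = \frac{1}{k+2}\sum_{i=j}^k (i+1) = \frac{(k+1-j)(k+j+2)}{2(k+2)} \le \frac{k+1}{2}.$$
The $\phi^j$ are built recursively, using preimages and square roots of the walk operators. (It matters which $\phi^j$ are used. If all the mass is put in $\phi^0$, then \eqref{eq:KO} is just the bound on the second eigenvalue.)

Under two-sided expansion, Dikstein, Dinur, Filmus and Harsha \cite{DDFH} found an almost orthogonal decomposition into almost eigenspaces, which was developed further in \cite{BHKL}. Building on \cite{DDFH}, the second Decomposition Theorem of \cite{KO} shows that the $U_k^j$ are almost eigenspaces. Its proof is a separate and longer induction. It estimates how much of one level leaks into the others, and loses a factor of order $k^{5/2}$ at the $k$-th step.

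Gotlib and Kaufman \cite{GK} obtained an orthogonal decomposition under one-sided expansion, by a bootstrapping induction over links combined with an analysis of long walks on vertices. On the levels $0<j<k$ their coefficients are larger than $\frac{k+1-j}{k+2}$, even when $\lambda=0$.

For the second eigenvalue alone, short proofs are known. The standard one compares the upper walk with the lower walk, and then descends one dimension using $\norm{TT^*} = \norm{T^*T}$; see \cite{ALOV} and, for the sharp form, Alev and Lau \cite{AL}. Chen and Liu \cite{CL} give another, which starts from the links of codimension two. These arguments bound eigenvalues, but do not relate the contraction of a given cochain to its levels.

\subsection{The decomposition theorems and their common proof}

\begin{theorem}[One-sided decomposition; see Corollary~\ref{cor:one} for the full statement]\label{thm:intro-one}
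If $X$ is a one-sided $\lambda$-local spectral expander and $0 \le k \le n-1$, then on $C_0^k$,
$$M_k^+ \preceq \sum_{j=0}^k \Big( \frac{k+1-j}{k+2} + f(k,j)\lambda \Big) P_{U_k^j}.$$
That is, \eqref{eq:KO} holds with $\norm{\phi^j} = \norm{P_{U_k^j}\phi}$.
\end{theorem}

\begin{theorem}[Two-sided decomposition; see Corollary~\ref{cor:two} for the full statement]\label{thm:intro-two}
If $X$ is a two-sided $\lambda$-local spectral expander, $0 \le k \le n-1$ and $k\lambda<1$, then on $C_0^k$,
$$\Big\Vert M_k^+ - \sum_{j=0}^k \frac{k+1-j}{k+2} P_{U_k^j} \Big\Vert \le \frac{k+1}{2}\lambda .$$
\end{theorem}

\paragraph{On the source of the simplification.}
The operator that lifts cochains by one dimension need not map $U_{k-1}^j$ into $U_k^j$, and this is what creates the cross terms in earlier proofs. It does map $V_{k-1}^j$ exactly onto $V_k^j$. We therefore state the induction hypothesis in terms of the nested spaces. Lemma~\ref{lem:nested} carries such a hypothesis to the next dimension with no loss, for upper and lower bounds alike, and no cross term is ever estimated. The result is the standard proof for the second eigenvalue, with this lemma in place of $\norm{TT^*} = \norm{T^*T}$. We do not shorten that proof; the point is that both Decomposition Theorems now follow in the same three steps.

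\paragraph{On what is taken from earlier work.}
Proposition~\ref{prop:local} is Garland's method \cite{Gar}, in the form of \cite[Proposition 4.2]{KO}, and we reprove it. Its use as an operator inequality in an induction on the dimension follows \cite{DDFH,ALOV,AL}. The new step is Lemma~\ref{lem:nested} and its application to the spaces $V_k^j$. We know of no reference for the lemma, though its proof starts from a familiar factorization \cite{Dou}. A degree-by-degree strengthening of the Poincar\'e inequality, under a different hypothesis and by a different method, appears in \cite{MY}.

\subsection{On a conjecture of Hopkins}

Hopkins \cite[Theorem 1.10]{Hop} states the decomposition of \cite{GK} for the lower walk. In our indexing, for the walk on $X(k+1)$, its coefficient on level $j$ is $1-\frac{1}{k+2-j}\prod_{i=j}^k(1-\gamma_i)$, where $\gamma_i$ is an upper bound for $\mu_i$. He conjectures \cite[Section 1.4]{Hop} that the right dependence has $\frac{j+1}{k+2}$ in place of $\frac{1}{k+2-j}$. Our induction proves the decomposition with this coefficient (Theorem~\ref{thm:product}). We do not address the error term in his expansion theorem for global functions.

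\subsection{Organisation}

Section~\ref{sec:weighted} sets up the weights and the walks. Section~\ref{sec:links} proves the localization identity. Section~\ref{sec:decomp} contains the lemma, the induction and the Decomposition Theorems. Appendix~\ref{app} compares our constants with those of \cite{KO}, and records two explicit estimates there that need a correction.

\section{Weighted complexes and their random walks}\label{sec:weighted}

The weight is a positive function $m$ on the faces of $X$, including the empty face, such that
$$m(\tau) = \sum_{\sigma \in X(k+1),\ \sigma \supset \tau} m(\sigma) \qquad (\tau \in X(k),\ -1 \le k \le n-1).$$
The inner product of $k$-cochains is $\ip{\phi}{\psi} = \sum_{\tau \in X(k)} m(\tau)\phi(\tau)\psi(\tau)$. The \emph{signless differential} $d_k$, from $k$-cochains to $(k+1)$-cochains, and its adjoint are
$$d_k\phi(\sigma) = \sum_{\tau \in X(k),\ \tau \subset \sigma} \phi(\tau), \qquad
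d_k^*\psi(\tau) = \sum_{\sigma \in X(k+1),\ \sigma \supset \tau} \frac{m(\sigma)}{m(\tau)}\psi(\sigma).$$
Thus $d_k^*$ averages over a step up, chosen according to $m$, and $\frac{1}{k+2}d_k$ averages over a uniform step down. The \emph{upper} and \emph{lower random walks} are
$$M_k^+ = \frac{1}{k+2}\, d_k^*d_k, \qquad M_{k+1}^- = \frac{1}{k+2}\, d_kd_k^*.$$

Both $d_k$ and $d_k^*$ send constants to constants. By adjointness, $d_k C_0^k \subseteq C_0^{k+1}$ and $d_k^* C_0^{k+1} \subseteq C_0^k$. From now on we restrict these operators, and the walks, to the spaces $C_0^k$. Note that $C_0^{-1}=0$, so $d_{-1}=0$.

The sum $d_{k-1}\cdots d_j\psi(\sigma)$ counts each $j$-face of $\sigma$ exactly $(k-j)!$ times, so $V_k^j = d_{k-1}\cdots d_j C_0^j$. Hence
\begin{equation}\label{eq:flag}
V_k^0 \subseteq \dots \subseteq V_k^k = C_0^k, \qquad d_{k-1}V_{k-1}^j = V_k^j \quad (0 \le j \le k-1).
\end{equation}
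Since $P_{V_k^i} = \sum_{j \le i} P_{U_k^j}$, for any scalars $c_i$ we have
\begin{equation}\label{eq:levels}
\sum_{i=0}^k c_i P_{V_k^i} = \sum_{j=0}^k (c_j + \dots + c_k) P_{U_k^j}.
\end{equation}

\section{Localization to links}\label{sec:links}

Let $0 \le k \le n-1$ and $\tau \in X(k-1)$, and abbreviate $\tau \cup \{u\}$ to $\tau u$. The vertices of the link of $\tau$ are the $u$ with $\tau u \in X(k)$. They have weights $m(\tau u)$, which add up to $m(\tau)$ and define an inner product as above. The random walk on the link is
$$A_\tau g(u) = \sum_{v:\ \tau uv \in X(k+1)} \frac{m(\tau uv)}{m(\tau u)}\, g(v).$$
It is self-adjoint and fixes the constants. On their orthogonal complement its spectrum lies in $[\nu_k,\mu_k]$.

The \emph{localization} of $\phi \in C_0^k$ is $\phi_\tau(u) = \phi(\tau u)$. Its weighted mean is $d_{k-1}^*\phi(\tau)$. Let $\tilde\phi_\tau$ be $\phi_\tau$ minus this mean, and put
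$$E_k(\phi) = \sum_{\tau \in X(k-1)} \ip{A_\tau\tilde\phi_\tau}{\tilde\phi_\tau}, \qquad
R_k(\phi) = \sum_{\tau \in X(k-1)} \norm{\tilde\phi_\tau}^2.$$

\begin{proposition}\label{prop:local}
For $0 \le k \le n-1$ and $\phi \in C_0^k$,
\begin{equation}\label{eq:garland}
\norm{d_k\phi}^2 = \norm{d_{k-1}^*\phi}^2 + \norm{\phi}^2 + E_k(\phi).
\end{equation}
Moreover, $\nu_k R_k(\phi) \le E_k(\phi) \le \mu_k R_k(\phi)$ and $R_k(\phi) = (k+1)\norm{\phi}^2 - \norm{d_{k-1}^*\phi}^2$.
\end{proposition}

\begin{proof}
Expand the square in $\norm{d_k\phi}^2 = \sum_\sigma m(\sigma)\big(\sum_{\eta \subset \sigma}\phi(\eta)\big)^2$. The diagonal terms add up to $\norm{\phi}^2$. An ordered pair of distinct $k$-faces of $\sigma$ is uniquely of the form $(\tau u,\tau v)$ with $\sigma = \tau uv$, so the other terms add up to $\sum_\tau \ip{A_\tau\phi_\tau}{\phi_\tau}$. Separating the mean of each $\phi_\tau$ gives
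$$\sum_\tau \ip{A_\tau\phi_\tau}{\phi_\tau} = \norm{d_{k-1}^*\phi}^2 + E_k(\phi), \qquad
\sum_\tau \norm{\phi_\tau}^2 = \norm{d_{k-1}^*\phi}^2 + R_k(\phi).$$
The last sum is $(k+1)\norm{\phi}^2$, because a $k$-face contains $k+1$ faces $\tau$. The bounds on $E_k(\phi)$ hold term by term, as $\tilde\phi_\tau$ is orthogonal to the constants.
\end{proof}

\section{Decomposition theorems}\label{sec:decomp}

\subsection{Nested subspaces and the induction}

\begin{lemma}\label{lem:nested}
Let $T : H \to H'$ be a linear map of finite-dimensional inner product spaces, let $V^0 \subseteq \dots \subseteq V^r = H$ be subspaces, and let $c_0,\dots,c_r>0$. Then
$$T^*T \preceq \sum_{i=0}^r c_i P_{V^i} \quad \Longrightarrow \quad TT^* \preceq \sum_{i=0}^r c_i P_{TV^i}.$$
The same implication holds with both inequalities reversed.
\end{lemma}

\begin{proof}
The operator $N = \sum_i c_i P_{V^i}$ is a positive scalar on each layer $V^i \cap (V^{i-1})^\perp$, where $V^{-1}=0$. So $N^{-1/2}$ maps every $V^i$ onto itself. Put $S = TN^{-1/2}$. Then
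$$TT^* = SNS^* = \sum_{i=0}^r c_i\, (SP_{V^i})(SP_{V^i})^*,$$
and the image of $SP_{V^i}$ is $TV^i$. If $T^*T \preceq N$, then $\norm{Sx} \le \norm{x}$ for all $x$. The nonzero singular values of $SP_{V^i}$, which are those of $S|_{V^i}$, are then at most $1$, and this means that $(SP_{V^i})(SP_{V^i})^* \preceq P_{TV^i}$. If $T^*T \succeq N$, then $\norm{Sx} \ge \norm{x}$ for all $x$, these singular values are at least $1$, and $(SP_{V^i})(SP_{V^i})^* \succeq P_{TV^i}$.
\end{proof}

\begin{theorem}[Decomposition Theorem, operator form]\label{thm:main}
Let $0 \le k \le n-1$ and $\lambda_0,\dots,\lambda_k \ge 0$.
\begin{enumerate}
\item If $\mu_i \le \lambda_i$ for all $i \le k$, then
$$d_k^*d_k \preceq \sum_{i=0}^k \big(1+(i+1)\lambda_i\big) P_{V_k^i}.$$
\item If $\nu_i \ge -\lambda_i$ for all $i \le k$, and $(i+1)\lambda_i<1$ for all $i<k$, then
$$d_k^*d_k \succeq \sum_{i=0}^k \big(1-(i+1)\lambda_i\big) P_{V_k^i}.$$
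\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, let $c_i = 1+(i+1)\lambda_i$. Proposition~\ref{prop:local} gives $E_k(\phi) \le (k+1)\lambda_k\norm{\phi}^2$, and hence
$$d_k^*d_k \preceq d_{k-1}d_{k-1}^* + c_k I, \qquad \text{where } I = P_{V_k^k}.$$
For $k=0$ this is the claim. For $k \ge 1$, induction gives $d_{k-1}^*d_{k-1} \preceq \sum_{i<k} c_i P_{V_{k-1}^i}$. By Lemma~\ref{lem:nested} and \eqref{eq:flag}, $d_{k-1}d_{k-1}^* \preceq \sum_{i<k} c_i P_{V_k^i}$, and the claim follows.

For the second part, let $c_i = 1-(i+1)\lambda_i$, use $E_k(\phi) \ge -(k+1)\lambda_k\norm{\phi}^2$, and reverse each $\preceq$. The lemma applies because $c_i>0$ for $i<k$.
\end{proof}

\subsection{One-sided local spectral expanders}

The following contains Theorem~\ref{thm:intro-one}, and \cite[Theorems 1.3 and 1.4]{KO} in their formal versions \cite[Corollary 5.3, Theorem 5.4]{KO}.

\begin{corollary}\label{cor:one}
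Let $0 \le k \le n-1$ and $\lambda_i \ge \max\{\mu_i,0\}$ for $i \le k$. For every $\phi \in C_0^k$ there are $\phi^j \in C_0^j$ with $\norm{\phi^j} = \norm{P_{U_k^j}\phi}$, and they satisfy
$$\norm{\phi}^2 = \sum_{j=0}^k \norm{\phi^j}^2, \qquad
\norm{d_k\phi}^2 \le \sum_{j=0}^k \Big( k+1-j+\sum_{i=j}^k (i+1)\lambda_i \Big) \norm{\phi^j}^2.$$
In particular, on a one-sided $\lambda$-local spectral expander \eqref{eq:KO} holds, and
$$\norm{M_k^+\phi} \le \Big( \frac{k+1}{k+2} + \frac{k+1}{2}\lambda \Big)\norm{\phi}.$$
\end{corollary}

\begin{proof}
The adjoint of $d_{k-1}\cdots d_j$ is injective on the image $V_k^j$, so we can take for $\phi^j$ a suitable multiple of $(d_{k-1}\cdots d_j)^*P_{U_k^j}\phi$. The equality holds because the levels are orthogonal. The inequality is the first part of Theorem~\ref{thm:main}, rewritten by \eqref{eq:levels}. Taking $\lambda_i=\lambda$ and dividing by $k+2$ gives \eqref{eq:KO}. Since $M_k^+ \succeq 0$, its norm is at most the largest coefficient in \eqref{eq:KO}, which is the one with $j=0$.
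\end{proof}

In \cite{KO}, the inequality \eqref{eq:KO} is reached through an exact identity \cite[Theorem 5.2]{KO}, valid on any complex. We did not need it, but we prove it for completeness. The recursion is that of \cite{KO}, with the preimage and the operator square root replaced by a scalar. Its cochains may differ from those of Corollary~\ref{cor:one}.

\begin{proposition}\label{prop:identity}
Let $0 \le k \le n-1$ and $\phi \in C_0^k$. There are $\phi^j,\psi^j \in C_0^j$ for $0 \le j \le k$, with $\psi^k=\phi$, such that
$$\norm{\psi^j}^2 = \sum_{i=0}^j \norm{\phi^i}^2 \ \text{ for all } j, \qquad
\norm{d_k\phi}^2 = \sum_{j=0}^k (k+1-j)\norm{\phi^j}^2 + \sum_{j=0}^k E_j(\psi^j).$$
\end{proposition}

\begin{proof}
We omit the indices of $d$. Given $\psi^j$, let $g = d^*\psi^j$, so that $\ip{\psi^j}{dg} = \norm{g}^2$. If $g \ne 0$, then $dg \neq 0$ and we put $s = \norm{g}/\norm{dg}$; otherwise put $s=0$. Define $\psi^{j-1} = sg$ and $\phi^j = \psi^j - s^2 dg$. Then $\norm{\phi^j}^2 = \norm{\psi^j}^2 - \norm{\psi^{j-1}}^2$ and $\psi^{-1}=0$, which gives the first identity. Also $\norm{d\psi^{j-1}} = \norm{d^*\psi^j}$, so \eqref{eq:garland} reads
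$$\norm{d\psi^j}^2 - \norm{d\psi^{j-1}}^2 = \norm{\psi^j}^2 + E_j(\psi^j).$$
Sum over $j$ and substitute the first identity.
\end{proof}

\subsection{Two-sided local spectral expanders}

Fix $0 \le k \le n-1$ and write
$$\theta_j = \frac{k+1-j}{k+2}, \qquad D = \sum_{j=0}^k \theta_j P_{U_k^j}, \qquad \delta = \frac{k+1}{2}\lambda, \qquad \kappa = (k+1)(k+2)\lambda .$$
Items 1--3 below give the three assertions of \cite[Theorem 1.5]{KO}, and item 4 gives the approximation of the eigenspaces. All four are routine consequences of the norm bound; the last is the usual perturbation argument of Davis and Kahan \cite{DaK}.

\begin{corollary}\label{cor:two}
Let $X$ be a two-sided $\lambda$-local spectral expander with $k\lambda<1$. Then $\norm{M_k^+ - D} \le \delta$. Consequently, for all $\phi \in C_0^k$, $0 \le j \le k$ and integers $t \ge 1$:
\begin{enumerate}
\item $\norm{M_k^+P_{U_k^j}\phi - \theta_j P_{U_k^j}\phi} \le \delta\norm{P_{U_k^j}\phi}$.
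\item The spectrum of $M_k^+$ on $C_0^k$ lies in $\bigcup_{i=0}^k [\theta_i-\delta,\theta_i+\delta]$.
\item With $b = 2t(k+2)^{2t}\delta$,
$$\Big\vert\, \norm{(M_k^+)^t\phi}^2 - \sum_{i=0}^k \theta_i^{2t}\norm{P_{U_k^i}\phi}^2 \Big\vert
\le 2t\delta\norm{\phi}^2 \le b\sum_{i=0}^k \theta_i^{2t}\norm{P_{U_k^i}\phi}^2 .$$
\item Suppose $\kappa<1$, and let $W_k^j \subseteq C_0^k$ be the span of the eigenvectors of $M_k^+$ with eigenvalues in $[\theta_j-\delta,\theta_j+\delta]$. Then $\norm{P_{W_k^j}-P_{U_k^j}} \le \kappa$, and
$$\sum_{i=0}^k (\theta_i-\delta)^{2t}\big(\norm{P_{U_k^i}\phi}^2-\kappa\norm{\phi}^2\big)
\le \norm{(M_k^+)^t\phi}^2 \le
\sum_{i=0}^k (\theta_i+\delta)^{2t}\big(\norm{P_{U_k^i}\phi}^2+\kappa\norm{\phi}^2\big).$$
\end{enumerate}
\end{corollary}

\begin{proof}
Write $M = M_k^+$. The two parts of Theorem~\ref{thm:main}, rewritten by \eqref{eq:levels}, say that
$$\pm(M-D) \preceq \sum_{j=0}^k f(k,j)\lambda\, P_{U_k^j} \preceq \delta I.$$
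This is the norm bound, and item 1 is a special case of it. If $M\phi = \mu\phi$ with $\phi \ne 0$, then $\norm{(D-\mu)\phi} \le \delta\norm{\phi}$, which gives item 2. Since $M$ and $D$ are contractions, $\norm{M^{2t}-D^{2t}} \le 2t\delta$ by telescoping. Together with $\theta_i \ge \frac{1}{k+2}$, this gives item 3.

For item 4, let $P = P_{U_k^j}$ and $Q = P_{W_k^j}$. Consecutive $\theta_i$ differ by $\frac{1}{k+2} > 2\delta$, so the $W_k^i$ form an orthogonal decomposition of $C_0^k$, and
\begin{align*}
\tfrac{1}{k+2}\norm{(I-P)x} &\le \norm{(D-\theta_j)x} \le 2\delta\norm{x} && (x \in W_k^j),\\
\tfrac{1}{2(k+2)}\norm{(I-Q)x} &\le \norm{(M-\theta_j)x} \le \delta\norm{x} && (x \in U_k^j).
\end{align*}
Thus $(I-P)Q$, $(I-Q)P$ and the adjoint $P(I-Q)$ have norm at most $\kappa$. Therefore
$$\norm{(P-Q)\phi}^2 = \norm{P(I-Q)\phi}^2 + \norm{(I-P)Q\phi}^2 \le \kappa^2\big(\norm{(I-Q)\phi}^2 + \norm{Q\phi}^2\big) = \kappa^2\norm{\phi}^2.$$
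In particular, $\norm{Q\phi}^2$ and $\norm{P\phi}^2$ differ by at most $\kappa\norm{\phi}^2$. The last assertion follows from $\norm{M^t\phi}^2 = \sum_i \norm{M^tP_{W_k^i}\phi}^2$.
\end{proof}

\subsection{Product coefficients}

In Theorem~\ref{thm:main} we discarded the negative term of $R_k$. Keeping it, as Alev and Lau \cite{AL} do for the second eigenvalue, extends their bound to every level.

\begin{theorem}\label{thm:product}
Let $0 \le k \le n-1$, let $-\frac{1}{i+1} < \gamma_i < 1$ for $0 \le i \le k$, and put
$$\rho_j = 1 - \frac{j+1}{k+2}\prod_{i=j}^k (1-\gamma_i).$$
If $\mu_i \le \gamma_i$ for all $i \le k$, then
$$M_k^+ \preceq \sum_{j=0}^k \rho_j P_{U_k^j}, \qquad M_{k+1}^- \preceq \sum_{j=0}^k \rho_j P_{U_{k+1}^j}.$$
If instead $\nu_i \ge \gamma_i$ for all $i \le k$, the reverse inequalities hold.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:local} gives
$$d_k^*d_k \preceq (1-\gamma_k)\,d_{k-1}d_{k-1}^* + \big(1+(k+1)\gamma_k\big)I.$$
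Let $\pi_i = \prod_{l=i}^k(1-\gamma_l)$, with $\pi_{k+1}=1$. The induction of Theorem~\ref{thm:main} now multiplies the earlier coefficients by $1-\gamma_k$ at step $k$, and so yields $d_k^*d_k \preceq \sum_{i \le k} c_iP_{V_k^i}$ with
$$c_i = \big(1+(i+1)\gamma_i\big)\pi_{i+1} = (i+2)\pi_{i+1}-(i+1)\pi_i > 0.$$
One more use of Lemma~\ref{lem:nested} gives $d_kd_k^* \preceq \sum_{i \le k} c_iP_{V_{k+1}^i}$. The sum $c_j+\dots+c_k$ telescopes to $(k+2)\rho_j$, and \eqref{eq:levels} finishes the proof. For the lower bounds, reverse each $\preceq$.
\end{proof}

These bounds are attained. The complete complex on $q>2k+2$ vertices has $\mu_i=\nu_i=-\frac{1}{q-i-1}$, so for this choice of $\gamma_i$ the upper and lower bounds coincide.

\begin{thebibliography}{DDFH}

\bibitem[AL]{AL} V.~L. Alev and L.~C. Lau. Improved analysis of higher order random walks and applications. STOC 2020. arXiv:2001.02827.

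\bibitem[ALOV]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant. Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid. STOC 2019. arXiv:1811.01816.

\bibitem[BHKL]{BHKL} M.~Bafna, M.~Hopkins, T.~Kaufman and S.~Lovett. High dimensional expanders: eigenstripping, pseudorandomness, and unique games. SODA 2022. arXiv:2011.04658.

\bibitem[CL]{CL} X.~Chen and K.~Liu. Spectral gap of down-up walks via trickle-down: a simplified and sharpened analysis. arXiv:2609.19514, 2026.

\bibitem[DaK]{DaK} C.~Davis and W.~M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem[DDFH]{DDFH} Y.~Dikstein, I.~Dinur, Y.~Filmus and P.~Harsha. Boolean function analysis on high-dimensional expanders. RANDOM 2018. arXiv:1804.08155.

\bibitem[DK]{DK} I.~Dinur and T.~Kaufman. High dimensional expanders imply agreement expanders. FOCS 2017.

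\bibitem[Dou]{Dou} R.~G. Douglas. On majorization, factorization, and range inclusion of operators on Hilbert space. \emph{Proc. Amer. Math. Soc.} 17 (1966), 413--415.

\bibitem[Gar]{Gar} H.~Garland. $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. \emph{Ann. of Math.} 97 (1973), 375--423.

\bibitem[GK]{GK} R.~Gotlib and T.~Kaufman. Fine grained analysis of high dimensional random walks. RANDOM 2023. arXiv:2208.03241.

\bibitem[Hop]{Hop} M.~Hopkins. Toward a KKL theorem for any HDX. arXiv:2606.29449, 2026.

\bibitem[KM]{KM} T.~Kaufman and D.~Mass. High dimensional random walks and colorful expansion. ITCS 2017.

\bibitem[KO]{KO} T.~Kaufman and I.~Oppenheim. High order random walks: beyond spectral gap. \emph{Combinatorica} 40 (2020), 245--281. Statement numbers refer to the corrected version of arXiv:1707.02799.

\bibitem[MY]{MY} T.~Miao and Y.~Yin. Sampling matchings in near-linear time. arXiv:2609.21936, 2026.

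\end{thebibliography}

\appendix
\section{Comparison with the explicit estimates of Kaufman and Oppenheim}\label{app}

Nothing in this appendix is used in the proofs above.

\begin{remark}[The two-sided constants]
The formal two-sided statements of \cite{KO} use the constants
$$\varepsilon_0 = \lambda, \qquad \varepsilon_k = 2k(1+2k\sqrt{k})\,\varepsilon_{k-1} + (k+1)\lambda .$$
The recursion gives $\varepsilon_k \ge 4^k(k!)^{5/2}\lambda$ and $\varepsilon_k \ge 6^k\lambda$. Hence $\delta \le \varepsilon_k/(k+2)$ for all $k$, and $\kappa \le \varepsilon_k$ for $k \ge 1$. For $k=0$ we have $U_0^0=W_0^0=C_0^0$, so the estimates of item 4 hold with $0$ in place of $\kappa$.

The hypotheses of \cite[Theorem 5.6, Corollary 5.8]{KO} give $k\lambda \le \varepsilon_{k-1}<1$ for $k \ge 1$, so those results follow from item 1 of Corollary~\ref{cor:two}. From \cite[Theorem 5.9]{KO} onwards, the hypotheses also give $\sqrt{k+1}\,\varepsilon_k<\frac12$. Then $\kappa<1$, and the wider intervals used there are disjoint and define the same spaces $W_k^j$. Items 2 and 4 therefore imply \cite[Theorem 5.9]{KO}, \cite[Theorem 5.10]{KO} (with the norms in its last two inequalities squared, as in its proof), and the upper bound of \cite[Corollary 5.11]{KO}.
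\end{remark}

\begin{remark}[Negative $\mu_i$]
The first inequality of \cite[Corollary 5.3]{KO} is printed with $\mu_i$ where Corollary~\ref{cor:one} has $\max\{\mu_i,0\}$. It can fail when $\mu_i<0$. A single triangle has $\mu_0=-\frac12$ and $\mu_1=-1$, so for $k=1$ both printed coefficients are negative. Theorem~\ref{thm:product} gives a valid way to benefit from negative $\mu_i$.
\end{remark}

\begin{remark}[The lower bound for many steps]
The lower bound in \cite[Theorem 1.5(3)]{KO} contains a factor $1-b$, where $b$ depends on the number of steps $t$ and tends to $0$ with $\lambda$. Item 3 of Corollary~\ref{cor:two} proves this. In \cite[Corollary 5.11]{KO} the same bound is stated, with its proof omitted, for a specific $b$ that also tends to $0$ as $t \to \infty$. That version is false in general, and the lower bound in item 4 replaces it.

To see this, take $n=2$ and $k=1$. Applying that version to $\phi \in W_1^1$ and letting $t \to \infty$ would give $P_{U_1^0}\phi=0$, so $U_1^0 \subseteq W_1^0$. The two spaces have the same dimension by item 4, so they would be equal. Then $M_1^+$, acting on all $1$-cochains, would preserve the space of functions of the form $\{u,v\} \mapsto g(u)+g(v)$.

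Now take the complete $2$-dimensional complex on $\{1,\dots,q\}$, with weight $1+s$ on the triangle $\{1,2,3\}$ and weight $1$ on the others. For large $q$ and small $s>0$, it is a two-sided $\lambda$-local spectral expander with $\lambda$ as small as we wish. The indicator of the edges containing the vertex $3$ has the above form. Its image $h$ under $M_1^+$ satisfies
$$h(\{1,2\}) = \frac23\cdot\frac{1+s}{q-2+s}, \qquad h(\{4,5\}) = h(\{1,4\}) = h(\{2,5\}) = \frac23\cdot\frac{1}{q-2}.$$
So $h(\{1,2\})+h(\{4,5\}) \ne h(\{1,4\})+h(\{2,5\})$, and $h$ does not have that form.
\end{remark}

\end{document}
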